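# Exit Time Distributions of Jump Processes at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric jump process launched near the left edge of $[0,x]$ is eventually reflected or transmitted. Klinger, Voituriez and Bénichou obtained scaling forms for the distributions of these two exit times, but for Lévy index $\mu<2$ the scaling functions were known only at small and large argument. We determine both functions completely, for every $\mu$. They are series whose rates and amplitudes are fixed by the eigenvalues of the fractional Laplacian, with no reference to its eigenfunctions. For $\mu<2$ we prove that the resulting expressions have vanishing relative error as $x\to\infty$, uniformly over all times $n\ge1$ and all starting points at distance $o(x)$ from the edge. The mean transmission and reflection times follow in closed form.

*Introduction.* A pulse of particles sent into a scattering slab gives two time-resolved signals, one on each face. When the flight lengths are broadly distributed, as for light in Lévy glasses [1], diffusion theory describes neither signal. The natural model is a discrete-time walk started next to one end of an interval, where the continuous limit does not directly apply.

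Let $S_n=z+\ell_1+\dots+\ell_n$, with independent jumps of even density $p$. In suitable length units, our only assumption is that the Fourier transform of $p$ satisfies
$$\tilde p(k)=1-|k|^\mu+o(|k|^\mu)\quad(k\to0),\qquad 0<\mu\le2. \tag{1}$$
For $\mu<2$ this is equivalent [2] to $U(y)\equiv\mathbb P(\ell>y)\sim\kappa y^{-\mu}$, with $\kappa=\Gamma(\mu)\sin(\pi\mu/2)/\pi$.

Let $T$ be the exit time from $[0,x]$. The rightward and leftward first exit time probabilities (FETPs) are
$$F_R(n|z)=\mathbb P_z(T=n,\,S_n>x),\qquad F_L(n|z)=\mathbb P_z(T=n,\,S_n<0).$$

The one-edge problem is well understood. Let $T_0$ be the first time with $S_n<0$, and set $q_z(n)=\mathbb P_z(T_0>n)$ and $F_0(n|z)=\mathbb P_z(T_0=n)$. The Sparre Andersen theorem gives $q_0(n)=\binom{2n}{n}4^{-n}$ [3]. Doney [4, Theorem 1(A) and its corollary] proved that, as $n\to\infty$ and uniformly for $z=o(n^{1/\mu})$,
$$F_0(n|z)\sim\frac{V(z)}{2\sqrt\pi\,n^{3/2}},\qquad q_z(n)\sim\frac{V(z)}{\sqrt{\pi n}}. \tag{2}$$
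Here $V(z)=\sum_{j\ge0}\mathbb P_0(T_0>j,\,S_j\le z)$ is the ladder height renewal function, and $V(0)=1$.

For two edges, Klinger, Voituriez and Bénichou found the transmission probability from $z=0$ to be $\pi_{0,\underline x}\sim\gamma x^{-\mu/2}$, with $\gamma=\Gamma(\mu)/\Gamma(\mu/2)$ [5]. By matching with the continuous limit, they then obtained [6], at fixed $\tau=n/x^\mu$,
$$F_R(n|0)\sim\pi_{0,\underline x}\,\frac{h_\mu(\tau)}{n},\qquad F_L(n|0)\sim F_0(n|0)\,g_\mu(\tau). \tag{3}$$
They computed $h_2$ and $g_2$. For $\mu<2$ they gave the limits $\tau\ll1$ and $\tau\gg1$, the latter with an amplitude estimated from approximate eigenfunctions. Later work on heavy tails also concerns $\tau\ll1$: Ref. [7] treats extreme value statistics, and Vezzani and Burioni [8] give a heuristic big jump argument for fast exits. To our knowledge, $h_\mu$ and $g_\mu$ have remained unknown at finite $\tau$, where typical transmission events occur, and Eq. (3) has not been proved.

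*Summary of results.* Let $L$ be the fractional Laplacian, of symbol $|k|^\mu$, on the unit interval with zero exterior condition. Let $\omega_1<\omega_2<\dots$ be its eigenvalues ($\omega_k=2^\mu\lambda_k$ in the notation of [6]; see [9,10] for their asymptotics). Define
$$\Pi_k=\prod_{j\ne k}\Big|1-\frac{\omega_k}{\omega_j}\Big|^{(-1)^j},\qquad 
A_k=\begin{cases}\omega_k^2\,\Pi_k/(4\gamma),&k\text{ odd},\\ \gamma\,\omega_k/\Pi_k,&k\text{ even},\end{cases} \tag{4}$$
with the product taken in order of increasing $j$, and
$$\rho_R(\tau)=\sum_{k\ge1}(-1)^{k+1}A_ke^{-\omega_k\tau},\qquad \rho_L(\tau)=\sum_{k\ge1}A_ke^{-\omega_k\tau}. \tag{5}$$

Our first result is that, for every $0<\mu\le2$ and $\tau>0$, these series converge absolutely and Eq. (3) holds with
$$h_\mu(\tau)=\frac{\tau}{\gamma}\,\rho_R(\tau),\qquad g_\mu(\tau)=2\sqrt\pi\,\tau^{3/2}\rho_L(\tau). \tag{6}$$

Our second result removes the restrictions to fixed $\tau$ and to $z=0$. Let $\Lambda_1\ge\Lambda_2\ge\dots$ be the largest eigenvalues of $Kf(u)=\int_0^xp(u-v)f(v)\,dv$, and measure time by
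$$\tau=-\frac{n\ln\Lambda_1}{\omega_1}=\frac{n}{x^\mu}\,(1+o(1)). \tag{7}$$
Let $0<\mu<2$ and let $z_*(x)=o(x)$ be arbitrary. Then, as $x\to\infty$,
$$F_R(n|z)\sim q_z(n-1)\,x^{-\mu}\sqrt{\pi\tau}\,\rho_R(\tau),\qquad F_L(n|z)\sim F_0(n|z)\,g_\mu(\tau), \tag{8}$$
where the ratio of the two sides tends to 1 **uniformly over all $n\ge1$ and $0\le z\le z_*(x)$**. Moreover,
$$\sqrt{\pi\tau}\,\rho_R(\tau)\to\kappa,\qquad g_\mu(\tau)\to1\qquad(\tau\to0). \tag{9}$$
Thus Eq. (8) contains a proof of the fast exit formula of [6,8] for $\mu<2$. It needs no local condition on the tail of $p$, whereas the one-edge analogue [4, Theorem 1(C)] assumes one. For $\mu=2$, Eq. (8) holds uniformly over $n\ge\delta x^2$ and $z\le z_*(x)$, for any $\delta>0$.

For bounded $\tau$, Eq. (7) can be replaced by $\tau=n/x^\mu$, but in general it cannot. For example, $p(\ell)=e^{-|\ell|}/2$ gives $\Lambda_1=(1+k^2)^{-1}$ with $k\tan(kx/2)=1$. Then $-\ln\Lambda_1=\pi^2x^{-2}-4\pi^2x^{-3}+O(x^{-4})$, and the replacement fails once $n$ is of order $x^3$.

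Third, for $s\ge0$,
$$\int_0^\infty e^{-s\tau}\rho_R(\tau)\,d\tau=r(s)\equiv\frac{\gamma}{\Phi(s)}-\frac{s\,\Phi(s)}{4\gamma},\qquad 
\Phi(s)=\prod_{j\ge1}\frac{1+s/\omega_{2j}}{1+s/\omega_{2j-1}}. \tag{10}$$
The function $\Phi$ also has an expression containing no spectral data:
$$\Phi(s)^2=\Big(1+\frac{\mu s}{1+\mu}\frac{d}{ds}\Big)\big[(1+sM)^{-1}\big]_{00}, \tag{11}$$
where, for $i,j\ge0$ and $\nu_j=2j+\frac{1+\mu}2$,
$$M_{ij}=\frac{4^{-\mu}\sqrt{\nu_i\nu_j}\;\Gamma(1+\mu)\,\Gamma(i+j+\frac12)}{\Gamma(1+\frac\mu2+i-j)\,\Gamma(1+\frac\mu2+j-i)\,\Gamma(i+j+\mu+\frac32)}.$$

Finally, the mean transmission time (for $z=o(x)$) and the mean reflection time (for $z=0$) are
$$\mathbb E_z[T\,|\,S_T>x]\sim\Big[\frac1{4\gamma^2}-\frac{2\gamma^2}{\Gamma(1+2\mu)}\Big]x^\mu,\qquad
\mathbb E_0[T\,|\,S_T<0]\sim\Big[\frac1{4\gamma}+\frac{2\gamma^3}{\Gamma(1+2\mu)}\Big]x^{\mu/2}. \tag{12}$$
For Cauchy flights the first bracket is $\pi/4-1/\pi$. For $\mu=2$ one finds $r(s)=\sqrt s/\sinh\sqrt s$ and $A_k=2\pi^2k^2$, which recovers the functions $h_2$ and $g_2$ of [6].

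To prove uniformity it suffices, by extracting subsequences, to consider sequences with $x\to\infty$, $z/x\to0$ and $n/x^\mu\to t\in[0,\infty]$. Below, $C$ and $c$ are positive constants that depend only on $p$ and on their subscripts. The technical estimates are proved in the Supplementary Material (SM).

*Rightward FETP.* We first compute the generating function and then invert it. For $0\le\xi\le1$, put
$$Q_x(\xi)=\sum_{n\ge0}\xi^n\,\mathbb P_0(T>n),\qquad R_x(\xi)=\sum_{n\ge1}\xi^nF_R(n|0).$$
Let $D_n=\max_{i\le n}S_i-\min_{i\le n}S_i$ be the span of the free walk. Cut a path at its minimum and read the first piece backward. This produces two walks issued from 0 and built from disjoint sets of jumps. The condition $D_n\le x$ says that both stay in $[0,x]$, so
$$Q_x(\xi)^2=\sum_{n\ge0}\xi^n\,\mathbb P(D_n\le x). \tag{13}$$

If $\theta$ is the first time with $D_n>x$, Eq. (13) gives $\mathbb E\,\xi^\theta=1-(1-\xi)Q_x^2$. At time $\theta$ the walk sets either a new maximum or a new minimum, and the two cases are symmetric. In the first case, the same cut produces one piece that stays in $[0,x]$ and one that ends with a rightward exit. Hence $\mathbb E\,\xi^\theta=2Q_xR_x$, and
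$$R_x=\frac1{2Q_x}-\frac{(1-\xi)\,Q_x}{2}. \tag{14}$$

Next, cut a surviving path at its maximum $y$. After reflection, the second piece is a walk from 0 that survives in $[0,y]$. Therefore $Q_x=1+\int_0^xQ_y\,dB(y)$, where
$$B(y)=\sum_{n\ge1}\xi^n\,\mathbb P_0(0\le S_i\le S_n\le y\ \text{ for all }i\le n).$$
Since $B$ is continuous and $B(0)=0$, we get $Q_x=e^{B(x)}$.

To evaluate $B$, set $Y_i=S_i-S_n/2$ for $0\le i\le n$, and extend this sequence by $Y_{i+n}=-Y_i$. Shifting the index by one maps $(\ell_1,\dots,\ell_n)$ to $(\ell_2,\dots,\ell_n,-\ell_1)$. This preserves the law of the jumps, and it preserves $W_n\equiv2\max_i|Y_i|$. Almost surely, exactly one of the $2n$ shifts puts the minimum of $Y$ at index 0. That is the event $0\le S_i\le S_n$ for all $i\le n$, and on it $S_n=W_n$. Consequently,
$$Q_x(\xi)=\exp\Big[\sum_{n\ge1}\frac{\xi^n}{2n}\,\mathbb P(W_n\le x)\Big]. \tag{15}$$

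We use these identities as tools and claim no novelty for them. Equation (14) is the random walk form of Chandrasekhar's relation between the moments of the $X$ and $Y$ functions. Varying the thickness is the invariant embedding method of radiative transfer [11], also used in [7]. The shift is a signed version of the classical cyclic argument [3], and the value $1/(2n)$ at $x=\infty$ was identified in [12].

Now let $x\to\infty$ with $-x^\mu\ln\xi\to s\ge0$. By the functional limit theorem [13], $D_{\lfloor tx^\mu\rfloor}/x$ and $W_{\lfloor tx^\mu\rfloor}/x$ converge in law to the corresponding functionals $D(t)$ and $W(t)$ of the stable process $X$. By scaling, these have no atom at 1, except possibly for countably many $t$. Also $W_n\ge D_n$, and with $m=\lceil x^\mu\rceil$,
$$\mathbb P(D_n\le x)\le\mathbb P_0(|S_m|\le x)^{\lfloor n/m\rfloor}\le Ce^{-cn/x^\mu}.$$
Dominated convergence in Eqs. (13) and (15) then gives $x^{-\mu/2}Q_x(\xi)\to\mathcal Q(s)$, where
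$$\mathcal Q(s)^2=\int_0^\infty e^{-st}\,\mathbb P(D(t)\le1)\,dt,\qquad
\ln\frac{\mathcal Q(s)}{\mathcal Q(0)}=-\int_0^\infty\frac{1-e^{-st}}{2t}\,\mathbb P(W(t)\le1)\,dt. \tag{16}$$

Given $X_t=1-2u$, the event $W(t)\le1$ says that the bridge $u+X$, which runs from $u$ to $1-u$, stays in the unit interval. The kernel $G_t$ of $e^{-tL}$ is the free kernel times the survival probability of the bridge. The eigenfunctions of $L$ are alternately even and odd about the midpoint (SM II). Hence, for almost every $t$,
$$\mathbb P(W(t)\le1)=2\int_0^1G_t(u,1-u)\,du=2\sum_{k\ge1}(-1)^{k+1}e^{-\omega_kt}. \tag{17}$$
This step eliminates the eigenfunctions. Group the terms in positive pairs and use $\int_0^\infty(1-e^{-st})e^{-\omega t}\,dt/t=\ln(1+s/\omega)$. The result is $\mathcal Q(s)=\mathcal Q(0)\,\Phi(s)$.

To find $\mathcal Q(0)$, let $H(s)=\langle1,(s+L)^{-1}1\rangle$. The starting points from which a given path survives in the unit interval have total length $(1-D(t))_+$. By scaling, $H(s)=\int_0^1y^\mu\mathcal Q(sy^\mu)^2\,dy$, which implies
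$$\mathcal Q(s)^2=(1+\mu)H(s)+\mu sH'(s). \tag{18}$$
The mean exit time of $X$ from the unit interval is $\bar t(u)=[u(1-u)]^{\mu/2}/\Gamma(1+\mu)$ [14]. Thus
$$H(0)=\int_0^1\bar t=\frac{\Gamma(1+\mu/2)^2}{\Gamma(1+\mu)\Gamma(2+\mu)},\qquad H'(0)=-\int_0^1\bar t^{\,2}=-\frac1{\Gamma(2+2\mu)}.$$
Equation (18) now gives
$$\mathcal Q(0)=\frac1{2\gamma},\qquad \Phi'(0)=-\frac{2\gamma^2}{\Gamma(1+2\mu)}. \tag{19}$$

By Eq. (14), $x^{\mu/2}R_x(\xi)\to r(s)$. SM V extends this to $z=o(x)$. With $Z=V(z)x^{-3\mu/2}$, the statement is
$$x^{-\mu}\sum_{n\ge1}e^{-sn/x^\mu}\,\frac{F_R(n|z)}{Z}\to r(s). \tag{20}$$

Convergence of generating functions does not control a single time $n$, so two more facts are needed. First, $x^\mu(1-\Lambda_k)\to\omega_k$ (SM II). Second, there are coefficients $b_k=b_k(x,z)$ with the following property (SM III). Fix $N\ge1$ and $\epsilon>0$, and let $m=\lceil\epsilon x^\mu\rceil$. For all large $x$, all $z\in[0,x]$ and all $n\ge3m$,
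$$\Big|\frac{F_R(n|z)}Z-\sum_{k\le N}(-1)^{k+1}b_k\Lambda_k^n\Big|\le C_\epsilon\Lambda_{N+1}^{\,n-3m},\qquad |b_k|\le C_\epsilon\Lambda_k^{-3m}\quad(k\le N), \tag{21}$$
with $C_\epsilon$ independent of $N$.

Take a subsequence along which every $b_k$ converges, say to $\beta_k$. Then $|\beta_k|\le C_\epsilon e^{3\epsilon\omega_k}$ for every $\epsilon$. Since $\sum_ke^{-\omega_kt}<\infty$ for all $t>0$, the series $\rho(t)=\sum_k(-1)^{k+1}\beta_ke^{-\omega_kt}$ converges absolutely. By Eq. (21), $F_R/Z\to\rho(t)$ whenever $n/x^\mu\to t\in(0,\infty)$.

In Eq. (20), the terms with $n\le\delta x^\mu$ contribute at most $C\sqrt\delta$, by (S1) and (S4). The other terms are exponentially dominated, by Eq. (21) with $N=1$. So $\rho$ is integrable and has Laplace transform $r$, that is,
$$r(s)=\int_0^1e^{-st}\rho(t)\,dt+\sum_k(-1)^{k+1}\beta_k\,\frac{e^{-(s+\omega_k)}}{s+\omega_k}.$$

Both sides continue meromorphically to $\mathbb C$. Indeed $\sum_j(\omega_{2j-1}^{-1}-\omega_{2j}^{-1})<\infty$, so the product $\Phi$ converges, with simple poles at $-\omega_{2j-1}$ and simple zeros at $-\omega_{2j}$. At $s=-\omega_k$, exactly $k-1$ of the factors $1+s/\omega_j$ are negative. The residue of $r$ there is therefore $(-1)^{k+1}A_k$, and $\beta_k=A_k$ for every subsequence.

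This proves Eq. (10) and the first of the following limits. The second follows from Eq. (21) with $N=1$, because $\omega_2>\omega_1$:
$$\frac{F_R(n|z)}Z\to\rho_R(t)\quad(0<t<\infty),\qquad \frac{F_R(n|z)}{Z}\sim A_1\Lambda_1^n\quad(t=\infty). \tag{22}$$
In the remaining case $t=0$, with $\mu<2$, SM IV proves
$$F_R(n|z)\sim\kappa\,x^{-\mu}\,q_z(n-1). \tag{23}$$

*Leftward FETP.* Reflection about $x/2$ exchanges the two exits and multiplies the $k$th mode by $(-1)^{k+1}$. Equation (21) therefore holds for $F_L$ with the same $b_k$ and without the signs (SM III). Hence
$$\frac{F_L(n|z)}Z\to\rho_L(t)\quad(0<t<\infty),\qquad \frac{F_L(n|z)}{Z}\sim A_1\Lambda_1^n\quad(t=\infty). \tag{24}$$

Now let $t=0$ and $\mu<2$, and put $m=n-1$. For $m=0$ we have $F_L=F_0$. For $m\ge1$,
$$0\le F_0(n|z)-F_L(n|z)=\mathbb E_z[U(S_m);\,T\le m<T_0]\le Cx^{-\mu}q_z(m).$$
For the last bound, note that $D_m>x/2$ on this event. The part with $S_m<m^{1/\mu}$ is then bounded by (S6). On the rest, $U(S_m)\le C/m$ and (S4) applies.

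On the other hand, for every fixed $\delta>0$, (S4) gives
$$F_0(n|z)\ge U(\delta x)\,\mathbb P_z(T_0>m,\,S_m\le\delta x)\sim\kappa\,\delta^{-\mu}x^{-\mu}q_z(m).$$
The relative difference between $F_0$ and $F_L$ is thus eventually at most $C\delta^\mu$. Since $\delta$ is arbitrary,
$$F_L(n|z)\sim F_0(n|z)\qquad(t=0). \tag{25}$$

*Complete FETP.* To join the regimes with relative errors, we need the limits to be positive. Clearly $\rho_L>0$. For $\mu<2$, the inequality $F_R(n|0)\ge U(x)\sum_{j\ge n}F_L(j|0)$ gives $\rho_R(t)\ge\kappa\int_t^\infty\rho_L>0$. For $\mu=2$, Jacobi's product formula gives $\rho_R(t)=\frac d{dt}\prod_{j\ge1}\tanh(j\pi^2t/2)>0$.

For $0<t\le\infty$ we have $z=o(n^{1/\mu})$. Equation (8) then follows from Eqs. (2), (22) and (24), using $e^{-\omega_1\tau}=\Lambda_1^n$ when $t=\infty$. Equation (20) at $s=0$ gives $\pi_{0,\underline x}\sim\gamma x^{-\mu/2}$, so Eqs. (3) and (6) follow as well.

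For $\mu<2$, take any sequence $t_j\to0$. Choose $x_j$ so large that $n_j=\lceil t_jx_j^\mu\rceil\ge j$ and that Eqs. (22) and (24) hold at $z=0$ with relative error below $1/j$. Comparison with Eqs. (23) and (25) proves Eq. (9). In turn, Eqs. (9), (23) and (25) give Eq. (8) for $t=0$. This completes the proof of Eq. (8).

The complete FETP $\mathbb P_z(T=n)$ is equivalent to the sum of the two expressions (8), with the same uniformity. For $\tau$ bounded away from 0, the sum reduces to
$$\mathbb P_z(T=n)\sim\frac{V(z)}{2\gamma\,x^{3\mu/2}}\sum_{k\ \mathrm{odd}}\omega_k^2\,\Pi_k\,e^{-\omega_k\tau}.$$

The domination used after Eq. (21) also gives convergence of moments. Thus
$$x^{-\mu}\,\mathbb E_z[T\,|\,S_T>x]\to-\frac{r'(0)}{r(0)}=\frac1{4\gamma^2}+\Phi'(0),$$
which by Eq. (19) is the first part of Eq. (12). The second part follows by subtracting $\mathbb E_0[T;\,S_T>x]$ from $\mathbb E_0T=Q_x(1)\sim x^{\mu/2}/(2\gamma)$. Equation (11) is derived in SM VI.

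*Conclusion.* For every symmetric jump density satisfying Eq. (1) with $\mu<2$, one formula for each side now gives the FETP from the first step to arbitrarily late times. Because no $A_k$ vanishes, every $\omega_k$ occurs as a decay rate, and Eq. (4) shows that these rates also determine all the amplitudes. We have not treated asymmetric jumps, or the range $n\ll x^2$ for $\mu=2$, where the rightward FETP depends on the tail of $p$ and is not universal [8].

## Supplementary Material

This material contains:

- estimates for the walk near an edge;
- the parity and convergence of the eigenvalues;
- the proof of the expansion (21);
- the proof of the short-time formula (23);
- the extension (20) to nonzero starting points;
- the proof of the matrix formula (11).

### I. ESTIMATES NEAR AN EDGE

**Survival.** Put $v_j=\mathbb P_0(T_0>j,\,S_j\le z)$. Cutting at the minimum gives $q_z(n)=\sum_{j\le n}v_j\,q_0(n-j)$. Since $q_0$ is decreasing and $\sum_{k\le n}q_0(k)=(2n+1)q_0(n)$,
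$$\sum_{k\le n}q_z(k)\le(2n+1)\,q_0(n)\sum_{j\le n}v_j\le(2n+1)\,q_z(n).$$
Because $q_z$ is nonincreasing, this yields
$$\sum_{k<n}q_z(k)\le2n\,q_z(n),\qquad q_z(\lfloor n/4\rfloor)\le8q_z(n),\qquad q_z(n)\le\frac{CV(z)}{\sqrt{1+n}}. \tag{S1}$$

**Concentration.** On $[-1,1]$ we have $|\tilde p(k)|\le e^{-c|k|^\mu}$. Esseen's inequality [15] gives
$$\sup_u\mathbb P_0(S_n\in[u,u+1])\le C\int_{-1}^1|\tilde p(k)|^n\,dk\le C(1+n)^{-1/\mu}. \tag{S2}$$
With $y=1+z$, the Spitzer–Baxter identity [3] gives
$$e^{-1}V(z)\le\sum_{j\ge0}\mathbb E_0[e^{-S_j/y};\,T_0>j]=\exp\sum_{n\ge1}\frac1n\,\mathbb E_0[e^{-S_n/y};\,S_n>0].$$
By (S2), the last expectation is at most $\min(\frac12,Cyn^{-1/\mu})$. Splitting the sum at $n=y^\mu$ shows that $V(z)\le C(1+z)^{\mu/2}$.

**Large excursions.** From $\min(1,u^2)\le C\int_0^1(1-\cos ku)\,dk$ and Eq. (1), we get $\mathbb E\min(1,\ell^2/y^2)\le Cy^{-\mu}$. In particular $U(y)\le C(1+y)^{-\mu}$, and the variance is finite if $\mu=2$.

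Let $\varphi$ be bounded with bounded second derivative, and define $\Delta(u)=\mathbb E\,\varphi((u+\ell)/y)-\varphi(u/y)$. The symmetry of $p$ cancels the first-order Taylor term, so $|\Delta|\le C_\varphi y^{-\mu}$. For any stopping time $\sigma$,
$$\mathbb E_z\,\varphi(S_{\sigma\wedge m}/y)=\varphi(z/y)+\sum_{k<m}\mathbb E_z[\Delta(S_k);\,\sigma>k]. \tag{S3}$$
Take $\varphi\ge0$ equal to 0 below $1/2$ and to 1 above 1, and let $\sigma$ be the exit time from $[0,y]$. By (S1), for $z\le y/2$,
$$\mathbb P_z(S\text{ exceeds }y\text{ by time }m\text{ and before }T_0)\le Cm\,y^{-\mu}q_z(m). \tag{S4}$$
The same argument on $[-y/2,y/2]$ gives $\mathbb P(D_m>y)\le Cmy^{-\mu}$.

**Exits from nearby points.** Choose one of the two edges, and let $d$ be its distance from $S_m$. Let $\mathcal A=\{T_0>m\}$ if the edge is 0, and $\mathcal A=\{T>m\}$ if it is $x$. For $m\ge1$ and $Y=\epsilon m^{1/\mu}\ge1$, we claim that
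$$\mathbb E_z[U(d);\,\mathcal A,\ d<Y]\le C\epsilon^{1-\mu/2}\,\frac{q_z(m)}m. \tag{S5}$$
If in addition $z\le x/16$ and $Y+1\le x/16$, we claim that
$$\mathbb E_z[U(d);\,\mathcal A,\ d<Y,\ D_m>x/2]\le C\epsilon^{1-\mu/2}\,x^{-\mu}q_z(m). \tag{S6}$$

We adapt the usual splitting and time reversal argument for killed walks (see, e.g., [16]). Divide the jumps into four consecutive blocks, each of at least $\lfloor m/4\rfloor$ jumps. For an integer $0\le y<Y$, the event $\mathcal A\cap\{y\le d<y+1\}$ imposes three conditions.

1. The first block, started from $z$, stays nonnegative. This has probability at most $8q_z(m)$.
2. The last block, read backward as a distance to the edge and started from $y+1$, stays nonnegative. This has probability at most $C(1+y)^{\mu/2}m^{-1/2}$.
3. Given the three other blocks, the sum of either middle block lies in a prescribed unit interval. This has probability at most $Cm^{-1/\mu}$.

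The blocks are independent, so
$$\mathbb P_z(\mathcal A,\ y\le d<y+1)\le Cq_z(m)\,(1+y)^{\mu/2}\,m^{-1/2-1/\mu}.$$

If $D_m>x/2$, some block has span larger than $x/8$. If it is the first or the last, the walk in condition 1 or 2 exceeds $x/8$, and (S4) supplies an extra factor $Cmx^{-\mu}$. If it is a middle block, the span bound supplies the same factor, and we apply condition 3 to the other middle block.

Now multiply by $U(y)$ and sum over $y$. We have $\sum_{y<Y}(1+y)^{\mu/2}U(y)\le CY^{1-\mu/2}$, using the finite variance when $\mu=2$. This proves (S5) and (S6).

Finally, $F_R(m+1|u)=\mathbb E_u[U(x-S_m);\,T>m]$. Using (S5) with $\epsilon=1$, together with $U(m^{1/\mu})\le C/m$, we obtain
$$\sup_{0\le u\le x}F_R(n|u)\le C/n. \tag{S7}$$

### II. PARITY AND CONVERGENCE OF THE EIGENVALUES

The simplicity of the $\omega_k$ was proved in [17], and the alternation of parities also follows from the nodal theorem of [10]. Eigenvalue convergence for convolution kernels goes back to Widom [18]. We give short proofs of the versions needed here. The first is a continuous counterpart of a known interlacing property of Toeplitz matrices [19].

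The quadratic form of $L$ is $\mathcal E(f)=\frac1{2\pi}\int|k|^\mu|\tilde f|^2\,dk$, defined on the $L^2$ functions that vanish outside the interval and make it finite. Suppose that $f\ne0$ has zero mean and $\mathcal E(f)\le\omega\|f\|^2$. Its primitive $g$ vanishes outside the interval, and $|\tilde g|=|\tilde f|/|k|$. Since $(|k|^\mu-\omega)(k^{-2}-\omega^{-2/\mu})<0$ almost everywhere,
$$\mathcal E(g)-\omega\|g\|^2<\omega^{-2/\mu}\big(\mathcal E(f)-\omega\|f\|^2\big)\le0.$$

The map $f\mapsto g$ is injective and reverses parity. Write $\omega_j^+$ and $\omega_j^-$ for the even and odd eigenvalues. Applying the map to the span of the first $j$ odd eigenfunctions gives $\omega_j^+<\omega_j^-$, by the min–max principle. Applying it to the zero-mean functions in the span of the first $j+1$ even eigenfunctions gives $\omega_j^-<\omega_{j+1}^+$. So the $\omega_k$ are simple, and the $k$th eigenfunction has parity $(-1)^{k+1}$.

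The operator $K$ is compact and self-adjoint. Its spectrum lies in $[\inf\tilde p,1]$, and $\inf\tilde p>-1$. After rescaling to the unit interval, the form of $x^\mu(1-K)$ is $\mathcal E$ with $|k|^\mu$ replaced by $\psi_x(k)=x^\mu(1-\tilde p(k/x))$. We have
$$\psi_x(k)\to|k|^\mu,\qquad c\min(|k|,x)^\mu\le\psi_x(k)\le C|k|^\mu.$$

Work within one parity class. Using the first $j$ eigenfunctions of $L$ as test functions shows that the $j$th eigenvalue of $x^\mu(1-K)$ has limit superior at most $\omega_j^\pm$.

Conversely, the lower bound on $\psi_x$ gives the first $j$ rescaled eigenfunctions of $K$ uniformly small Fourier tails as $x\to\infty$. Their support is fixed, so along a subsequence they converge in $L^2$ to an orthonormal family. Fatou's lemma and min–max on its span show that the limit inferior is at least $\omega_j^\pm$.

Thus $x^\mu(1-\Lambda_k)\to\omega_k$. For fixed $k$ and large $x$, the eigenvalue $\Lambda_k$ is simple and its eigenfunction $\phi_k$ has parity $(-1)^{k+1}$.

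### III. EXPANSION IN MODES

Here $\|\cdot\|_2$ and scalar products refer to the measure $du/x$ on $[0,x]$. We take $\|\phi_k\|_2=1$ and $m=\lceil\epsilon x^\mu\rceil$.

Write $p=\frac12(p_1+p_2)$, where $p_1$ and $p_2$ are probability densities and $p_1$ is bounded with compact support. By (S2), $p_1*p^{*i}\le C(1+i)^{-1/\mu}$. Decompose $p^{*m}$ according to the first jump drawn from $p_1$, if there is one among the first $\lfloor m/2\rfloor$. This gives $p^{*m}\le Cm^{-1/\mu}+\chi$, where $\chi\ge0$ has mass $\eta=2^{-\lfloor m/2\rfloor}$. Hence
$$|K^mf|\le C_\epsilon\|f\|_2+\chi*|f|. \tag{S8}$$

Fix $N$ and put $\Lambda=\Lambda_{N+1}$. Then $\Lambda^{-m}$ stays bounded while $\eta\to0$, so $\eta\Lambda^{-m}\le\frac12$ for large $x$. Iterating (S8) with $K^m\phi_k=\Lambda_k^m\phi_k$ gives $\|\phi_k\|_\infty\le2C_\epsilon\Lambda_k^{-m}$ for $k\le N$, because the remainder of the iteration tends to zero in $L^1$.

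Let $f_n=F_R(n|\cdot)=K^{n-1}f_1$, and write $f_m=\sum_{k\le N}c_k\phi_k+f^\perp$. By (S7), $|c_k|$ and $\|f^\perp\|_2$ are at most $C/m$, and $\|f^\perp\|_\infty\le C_{N,\epsilon}/m$. For large $x$, all remaining eigenvalues have modulus at most $\Lambda$, so $\|K^jf^\perp\|_2\le\Lambda^j\|f^\perp\|_2$. For $j\ge m$, applying (S8) $\lfloor j/m\rfloor$ times gives
$$\|K^jf^\perp\|_\infty\le2C_\epsilon\Lambda^{j-m}\|f^\perp\|_2+\eta\,\Lambda^{j-2m}\|f^\perp\|_\infty\le\frac{C'_\epsilon}{m}\,\Lambda^{j-m}.$$
The last inequality holds for large $x$, with $C'_\epsilon$ independent of $N$, because $\eta\to0$.

By the Markov property,
$$F_R(n|z)=\mathbb E_z\big[(K^{n-2m}f_m)(S_m);\,T>m\big],$$
and (S1) gives $\mathbb P_z(T>m)/m\le C_\epsilon Z$. Inserting the decomposition of $f_m$ proves Eq. (21), with
$$(-1)^{k+1}Zb_k=\Lambda_k^{-2m}c_k\,\mathbb E_z[\phi_k(S_m);\,T>m]=\Lambda_k^{-1}\langle f_1,\phi_k\rangle\,\phi_k(z).$$
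The last expression shows that $b_k$ does not depend on $\epsilon$.

Since $F_L(m|u)=f_m(x-u)$, the same proof applies to $F_L$ with $c_k$ replaced by $(-1)^{k+1}c_k$.

### IV. RIGHTWARD FETP AT SHORT TIMES

Let $\mu<2$, $z=o(x)$ and $m=n-1=o(x^\mu)$. For $m=0$ we have $F_R=U(x-z)$, and Eq. (23) is immediate. Take $m\ge1$ and fix $0<\delta<1/8$. By (S4), uniformly for $k\le m$,
$$\mathbb P_z\big(T_0>k,\ \max_{i\le k}S_i>\delta x\big)=o(q_z(k)). \tag{S9}$$
This gives the lower bound
$$F_R(n|z)=\mathbb E_z[U(x-S_m);\,T>m]\ge U(x)\,q_z(m)\,(1-o(1)).$$

For the upper bound, split according to $S_m$. The region $S_m\le\delta x$ contributes at most $U((1-\delta)x)\,q_z(m)$. By (S9), the region $\delta x<S_m\le(1-\delta)x$ contributes $o(x^{-\mu}q_z(m))$. It remains to treat $d=x-S_m<\delta x$.

Apply (S3) with $y=x$ and $\sigma=T$. Choose a smooth $0\le\varphi\le1$ that equals 1 on $[1-\delta,1]$ and vanishes outside $[1-2\delta,1+\delta]$. For $0\le u\le\delta x$,
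$$\Delta(u)\le U((1-3\delta)x)-U((1+\delta)x)\le(C\delta+o(1))\,x^{-\mu}.$$
For $u>\delta x$, use $|\Delta|\le C_\delta x^{-\mu}$ and (S9). Summing over $k$ with (S1) gives
$$\mathbb P_z(T>m,\ d<\delta x)\le(C\delta+o(1))\,m\,x^{-\mu}q_z(m). \tag{S10}$$

If $m$ stays bounded, (S10) shows that this region is negligible as $\delta\to0$. If $m\to\infty$, split the region at $d=\epsilon m^{1/\mu}$. Below this value use (S6). Above it use $U(d)\le C\epsilon^{-\mu}/m$ and (S10). The total contribution is at most
$$C\big[\epsilon^{1-\mu/2}+\epsilon^{-\mu}(\delta+o(1))\big]\,x^{-\mu}q_z(m).$$
Letting $x\to\infty$, then $\delta\to0$, then $\epsilon\to0$ proves Eq. (23).

### V. NONZERO INITIAL CONDITIONS

Let $R_x(\xi|z)$ and $Q_x(\xi|z)$ be the generating functions for a start at $z$. Cut the path at its minimum and reverse the first piece. This gives
$$R_x(\xi|z)=\sum_{j\ge0}\xi^j\,\mathbb E_0\big[R_{x-z+S_j}(\xi);\,\mathcal B_j\big],$$
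where $\mathcal B_j=\{S_j\le z,\ 0\le S_i\le x-z+S_j\text{ for all }i\le j\}$. The same identity holds with $Q$ in place of $R$.

Take $\xi=e^{-s/x^\mu}$, and set $w(s)=\sum_j\xi^j\,\mathbb P_0(\mathcal B_j)\le V(z)$. All widths in the identity lie in $[x-z,x]$ and are therefore equivalent to $x$. The result for $z=0$ gives
$$R_x(\xi|z)=w(s)\,x^{-\mu/2}\,(r(s)+o(1)).$$

It remains to show that $w(s)\sim V(z)$. For $s>0$, the Sparre Andersen theorem gives $Q_y(\xi)\le(1-\xi)^{-1/2}$ for every $y$, so $w(s)\ge\sqrt{1-\xi}\,Q_x(\xi|z)$. By (S4), $\mathbb P_z(T>n)\ge q_z(n)(1-Cn/x^\mu)_+$. Equation (2) and Fatou's lemma then give
$$\liminf\frac{w(s)}{V(z)}\ge\sqrt s\int_0^\infty\frac{e^{-st}(1-Ct)}{\sqrt{\pi t}}\,dt=1-\frac C{2s}.$$
Since $w$ is nonincreasing, the bound at any larger value of $s$ also applies. Letting that value tend to infinity gives $w(s)\sim V(z)$ for every $s\ge0$, which proves Eq. (20).

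### VI. THE MATRIX FORMULA

Center the unit interval at 0. We use the basis of Dyda, Kuznetsov and Kwaśnicki [20],
$$e_j(u)\propto(1-4u^2)_+^{\mu/2}\,C_{2j}^{((1+\mu)/2)}(2u).$$
They show that, on the interval, $Le_j$ is a nonzero multiple of the same Gegenbauer polynomial (for $\mu=2$ this is classical). An even function that is $\mathcal E$-orthogonal to every $e_j$ is therefore orthogonal to all even polynomials, and so vanishes.

By Gegenbauer's integral, we may normalize the basis so that $\tilde e_j(k)=\sqrt{2\pi\nu_j}\,|k|^{-(1+\mu)/2}J_{\nu_j}(|k|/2)$. The Weber–Schafheitlin integral [21, Eq. 10.22.57] then gives
$$\mathcal E(e_i,e_j)=2\sqrt{\nu_i\nu_j}\int_0^\infty J_{\nu_i}(k/2)J_{\nu_j}(k/2)\,\frac{dk}k=\delta_{ij},$$
$$\langle e_i,e_j\rangle=2\sqrt{\nu_i\nu_j}\int_0^\infty J_{\nu_i}(k/2)J_{\nu_j}(k/2)\,\frac{dk}{k^{1+\mu}}=M_{ij}.$$
Thus the $e_j$ form an $\mathcal E$-orthonormal basis of the even functions, and $M$ is a bounded positive operator on $\ell^2$.

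The mean exit time $\bar t=L^{-1}1$ is proportional to $e_0$, and $\mathcal E(\bar t)=H(0)$. Hence $\langle1,e_j\rangle=\sqrt{H(0)}\,\delta_{j0}$. Solving $(s+L)f=1$ in this basis gives $H(s)=H(0)\,[(1+sM)^{-1}]_{00}$. Substitution in Eq. (18) proves Eq. (11).
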